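\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem{corL}[thmL]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\uE}{\mathrm{E}}
\newcommand{\uP}{\mathrm{P}}
\newcommand{\uH}{\mathrm{H}}
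\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Smf}{\mathrm{Smf}}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\kb}{\overline{\kappa}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\LBr}{LBr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{The local Brauer groups\\ of topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the local Brauer groups of $\TMF$ and of the derived moduli stack of elliptic curves, which Antieau--Meier--Stojanoska determined up to finite $2$-groups. The two groups are different, so $\TMF$ has an Azumaya algebra that is not split by any \'etale cover of $\TMF$. The main step is to classify invertible modules over \'etale extensions of $\TMF$, using total differentials in modules over synthetic modular forms.
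\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Picard group and the Brauer group are two of the basic arithmetic invariants of an $\E_\infty$-ring. For periodic topological modular forms, Mathew--Stojanoska \cite{MS} proved that $\Pic(\TMF)\cong\Z/576$. The Brauer group is much less well understood.

Two subgroups of $\Br(\TMF)$ are accessible by descent. The \emph{local Brauer group} $\LBr(\TMF)$ consists of the classes split by a faithfully flat \'etale extension of $\TMF$, that is, by an \'etale cover of $\Spec\pi_0\TMF=\Spec\Z[j]$. It is contained in the group $\LBr(\M,\OO)$ of classes split by an \'etale cover of the derived moduli stack of elliptic curves $(\M,\OO)$. Antieau--Meier--Stojanoska \cite{AMS} introduced these groups and computed them away from $2$. At the prime $2$ they left open both the structure of the groups and whether the two agree. We settle these questions.

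\begin{thmL}\label{thm:main}
There are isomorphisms
\[
\LBr(\TMF)\cong\Z/24\oplus\bigoplus_{\mathbf N}\Z/2
\qquad\text{and}\qquad
\LBr(\M,\OO)\cong\Z/48\oplus\bigoplus_{\mathbf N}\Z/2,
\]
under which the first group is the evident subgroup of index $2$ in the second.
\end{thmL}

\begin{corL}\label{cor:nonlocal}
There is an Azumaya $\TMF$-algebra of order $16$ in $\Br(\TMF)$ that is not split by any faithfully flat \'etale extension. In particular, $\Br(\TMF)\neq\LBr(\TMF)$.
\end{corL}

The infinite summand disappears on the compactified moduli stack $\Mbar$.

\begin{thmL}\label{thm:compact}
The group $\LBr(\Mbar,\OO)$ is cyclic of order $48$, and it injects into $\LBr(\M,\OO)$.
\end{thmL}

We do not decide whether $\LBr(\M,\OO)$ is all of $\Br(\TMF)$.

\subsection{History}

Azumaya algebras over ring spectra were defined by Baker--Richter--Szymik \cite{BRS}. Following To\"en \cite{Toen}, Antieau--Gepner \cite{AG} showed that over a connective $\E_\infty$-ring every Azumaya algebra is \'etale locally trivial. Gepner--Lawson \cite{GL} developed descent methods for nonconnective rings and found a nontrivial class over $\mathrm{KO}$. The classical stack $\M$ has trivial Brauer group, by Antieau--Meier \cite{AM}.

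The closest work to ours is \cite{AMS}. It is shown there that $\Br(\TMF)\cong\Br(\M,\OO)$, and that both local Brauer groups are $\Z/3$ after inverting $2$. At $2$, it is shown that $\LBr(\TMF)$ surjects onto $\bigoplus_{\mathbf N}\Z/2$ with kernel of order at most $8$, and that it has finite index in $\LBr(\M,\OO)$. So the summands $\Z/3$ and $\bigoplus_{\mathbf N}\Z/2$ in Theorem~\ref{thm:main} are due to \cite{AMS}, although we recover them along the way. The summands $\Z/8$ and $\Z/16$ and the value of the index are new.

What remained were long differentials in the Picard spectral sequence. The comparison tools of \cite{MS} determine the short differentials in terms of the descent spectral sequence (DSS). For $\Pic(\TMF)$ this is enough, because the classes that are left over come from suspensions. After an \'etale extension with residue field $k$ at the point $(2,j)$, two copies of $\F_2$ become copies of $k$, and suspensions no longer account for them. The differentials that could remove these classes have lengths $13$, $23$ and $25$, far outside the range of those tools.

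\subsection{Invertible modules}

We show that none of the additional classes is realised.

\begin{thmL}\label{thm:pic}
Let $A$ be an \'etale $\TMF$-algebra. Every invertible $A$-module is, Zariski locally on $\Spec\pi_0A$, a suspension of $A$.
\end{thmL}

In particular, the strict henselisation of $\TMF$ at $(2,j)$ has Picard group $\Z/192$. Descent along Frobenius then produces the summand $\Z/8$ of Theorem~\ref{thm:main}. To divide its generator by $2$ on the stack, we use the twists of $\TMF$ that come from the string orientation \cite{AHR,ABG}. The class so obtained has order $16$ because of a Steenrod square in the cohomology of $\GL_2(\F_3)$.

\subsection{Synthetic methods}

The proof of Theorem~\ref{thm:pic} takes its key idea from the computation of the DSS for $\mathrm{Tmf}$ by Carrick--Davies--van Nigtevecht \cite{CDvN}. They realise the DSS by an $\E_\infty$-ring $\Smf$ over the synthetic sphere. They then stretch the total differential $\delta_4^8(\Delta)$, a unit multiple of $\nu\kb$, into longer differentials by means of relations and Toda brackets from the sphere.

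We apply this to a hypothetical invertible module, instead of computing long Picard differentials directly. Its DSS has a generator $e$, and the first nonzero differential on $e$ has an unknown coefficient $a\in k$. Stretching gives longer differentials whose coefficients depend on $a$, and these are consistent only if $a$ lies in the prime field. At the prime $2$, the equation $a^2=a$ comes once from $d_9\circ d_9=0$ and once from the Leibniz rule for $d_{23}$.

Studying an invertible module through the differentials on its generator is familiar from the theory of exotic Picard groups; see \cite{GHMR}. The string orientation was used to study Picard groups at height $2$ in \cite{BGHS}. Away from the point $(2,j)$, the \'etale-local form of Theorem~\ref{thm:pic} is contained in \cite{AMS}. We include short proofs of those cases.

\subsection{Outline}

Section~\ref{sec:tools} contains the stretching lemma, and Section~\ref{sec:input} records what we use about the DSS for $\TMF$. We classify invertible modules in Sections~\ref{sec:two} and~\ref{sec:other}. In Section~\ref{sec:picss} we reduce the computation of the local Brauer groups to the supersingular points, and in Section~\ref{sec:sixteen} we construct the class of order $16$. The results above are proved in Section~\ref{sec:proofs}.

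\subsection{Notation and terminology}

We use Adams grading: $\uE_r^{n,s}$ lies in stem $n$ and filtration $s$. We call $n+s$ the \emph{weight}. A differential $d_r$ raises filtration by $r$ and weight by $r-1$.

For an \'etale $\Z[j]$-algebra $R$, or a filtered colimit of such, let $\TMF_R$ be the corresponding $\TMF$-algebra and put $X_R=\M\times_{\Z[j]}\Spec R$. By \cite{MM}, modules over $\TMF_R$ are the same as quasicoherent $\OO$-modules on $X_R$. A \emph{local ring} always means a local ring of an \'etale $\Z[j]$-algebra, or its henselisation or strict henselisation. We write $k$ for its residue field. It is \emph{supersingular at $p$}, for $p=2$ or $3$, if its maximal ideal is $(p,j)$. We write $R_p^{\mathrm h}$ and $R_p^{\mathrm{sh}}$ for the henselisation and strict henselisation of $\Z[j]$ at $(p,j)$.

We write $\pic$ for the \'etale sheaf of spectra associated with the Picard spectrum of $\OO$. Its homotopy sheaves are $\Z/2$ in degree $0$, then $\G_m$ in degree $1$, and $\pi_{t-1}\OO$ in degrees $t\geq2$. We put
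\[
\LBr(X,\OO)=\pi_{-1}\Gamma(X,\pic).
\]
By \cite{AMS}, for $X=\M$ this is the subgroup of $\Br(\TMF)$ described above, and $\LBr(\TMF)$ consists of those classes that vanish over an \'etale cover of $\Spec\Z[j]$. Finally, $\wp(f)=f+f^2$.

\section{Total differentials in modules}\label{sec:tools}

Let $L$ be an $\OO$-module on $X_R$ with even homotopy sheaves. The filtered spectrum $\bL=\Gamma(X_R,\tau_{\geq *}L)$ is a module over the filtered $\E_\infty$-ring $\bO=\Gamma(X_R,\tau_{\geq*}\OO)$. Write $\tau$ for the transition map and
\[
\pi_{n,s}\bL=\pi_n\Gamma(X_R,\tau_{\geq n+s}L).
\]
The associated spectral sequence is the DSS of $L$, with $\uE_2^{n,s}(L)=\pi_{n,s}\bL/\tau=\uH^s(X_R,\pi_{n+s}L)$. It has no differentials of even length. We abbreviate $\uE_r(\OO)$ to $\uE_r$. Note that $\pi_{0,0}\bO=\pi_0\TMF_R=R$. By \cite{CDvN1}, the ring $\bO$ is an algebra over the filtered ring underlying $\Smf$, so relations and Toda brackets in $\Smf$ also hold in $\bO$.

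\begin{recollection}[{\cite[Section~2]{CDvN}}]\label{rec:total}
For $m<N$, the \emph{total differential}
\[
\delta_m^N\colon\pi_{n,s}\bL/\tau^m\longrightarrow\pi_{n-1,\,s+m+1}\bL/\tau^{N-m}
\]
is the obstruction to lifting to $\bL/\tau^N$. It has the following properties.
\begin{enumerate}
\item It is linear over $\pi_{*,*}\bO/\tau^N$, up to sign. It is compatible with reduction in $N$, and $\tau^{m-l}\delta_m^N(x)=\delta_l^N(x)$ for $l\leq m$.
\item A class on $\uE_2(L)$ lifts to $\bL/\tau^m$ if and only if $d_2,\dots,d_m$ vanish on it. The image of $\delta_m^{m+1}$ consists of permanent cycles, and its value on a lift represents $d_{m+1}$.
\item The map $\delta_m^{2m}$ satisfies the Leibniz rule for the action of $\bO/\tau^m$ on $\bL/\tau^m$.
\end{enumerate}
The last property is Burklund's synthetic Leibniz rule, applied to the ring $\bO\oplus\bL$.
\end{recollection}

The next lemma is the form of stretching that we need.

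\begin{lemma}\label{lem:stretch}
Let $\rho\in\langle\theta,\lambda,\mu\rangle$ in $\pi_{*,*}\bO$. Suppose that $e\in\pi_{n,s}\bL/\tau^4$, $f\in\pi_{*,*}\bL/\tau^4$ and $f'\in\pi_{*,*}\bL/\tau$ satisfy
\[
\delta_4^8(e)=\lambda f\qquad\text{and}\qquad\delta_4^5(f)=\mu f',
\]
and that $\uE_2^{n-1,s+9}(L)=0$. Then $\theta e$ is a $d_{\leq8}$-cycle, $\rho f'$ is a permanent cycle, and $d_9(\theta e)=\pm\rho f'$.
\end{lemma}

\begin{proof}
We suppress suspensions and signs. Consider the cofibre sequence
\[
\bL/\tau\xrightarrow{\ \tau^4\ }\bL/\tau^5\longrightarrow\bL/\tau^4\xrightarrow{\ \delta_4^5\ }\bL/\tau.
\]
The element $w=\delta_4^9(e)$ of $\pi_{*,*}\bL/\tau^5$ lifts $\lambda f$. So $w$ and $f$ induce a map of $\bO$-modules $\phi\colon\bO/\lambda\to\bL/\tau$ on cofibres. It restricts to $\mu f'$ on the bottom cell and satisfies $\tau^4\phi=wq$, where $q$ is the projection onto the top cell.

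Write $\rho=\underline\mu\circ\overline\theta$, where $\underline\mu\colon\bO/\lambda\to\bO$ extends $\mu$ and $q\circ\overline\theta=\theta$. The map $\phi-f'\underline\mu$ vanishes on the bottom cell. It therefore factors through $q$ and an element of $\uE_2^{n-1,s+9}(L)$, so it is zero. Composing with $\overline\theta$ gives
\[
\delta_4^9(\theta e)=\theta w=\tau^4\rho f'.
\]
Hence $\delta_4^8(\theta e)=0$, and $\theta e$ has a lift $y$ to $\bL/\tau^8$. The difference of $\delta_8^9(y)$ and $\rho f'$ lies in the kernel of $\tau^4$, which is the image of $\delta_4^5$. That image consists of permanent cycles that vanish on $\uE_6(L)$, and the claims follow.
\end{proof}

\section{Information from the descent spectral sequence}\label{sec:input}

The DSS for $\TMF$ is computed in \cite{CDvN}, starting from the $\uE_2$-page of \cite{Bauer}. The DSS on $X_R$ is obtained from it by the flat base change $\Z[j]\to R$.

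\subsection{Line bundles}

Put $t=(j-1728)^{-1}$, and let $V=\Spec\Z[t,(1+1728t)^{-1}]$. This is the complement of the divisors $j=0$ and $j=1728$ in the projective $j$-line. Over $V$ all automorphism groups are $C_2=\{\pm1\}$, and the curve $y^2+xy=x^3-36tx-t$ gives an isomorphism
\begin{equation}\label{eq:gerbe}
\Mbar|_V\cong V\times BC_2 .
\end{equation}

\begin{lemma}\label{lem:line}
Let $R$ be $\Z[j]$ or a local ring. Then $\Pic(X_R)$ is generated by $\omega=\pi_2\OO$. Consequently, every invertible $\OO$-module has a suspension $L$ with $\pi_*L=\pi_*\OO\cdot e$ for some $e\in\uE_2^{0,0}(L)$.
\end{lemma}

\begin{proof}
The ring $R$ is a unique factorisation domain of characteristic $0$, in which each of $j$ and $j-1728$ is a prime or a unit. By \eqref{eq:gerbe}, the Picard group of the locus $c_4c_6\neq0$ is $\Z/2$, generated by $\omega$. The stack $X_R$ is regular. The complement of this locus is the union of the divisors of $c_4$ and $c_6$, each of which is prime or empty. Their classes are $\omega^4$ and $\omega^6$, which proves the first claim.

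An invertible $\OO$-module is \'etale locally a suspension of $\OO$, and the parity is constant because $X_R$ is connected. This gives the second claim.
\end{proof}

If such an $e$ survives to the $r$th page, then $\uE_r(L)=\uE_r\cdot e$. If $e$ is a permanent cycle, then the DSS of $L$ inherits a horizontal vanishing line, so $e$ is represented by a map $\OO\to L$. This map is an equivalence. Passing to a suspension of $L$ lets us replace $e$ by $\Delta^ie$. So we must show that some $\Delta^ie$ is a permanent cycle.

\subsection{The prime 2}

The elements $\eta,\nu,\varepsilon,\kappa,\kb$ of $\pi_{*,*}\Smf_{(2)}$ reduce to classes $h_1,h_2,c,d,g$ in bidegrees $(1,1)$, $(3,1)$, $(8,2)$, $(14,2)$, $(20,4)$. Let $v$ be the symbol $a_1^2$, of bidegree $(4,0)$.

\begin{recollection}\label{rec:E2}
In positive filtration, the $2$-local $\uE_2$-page for $\TMF$ is the direct sum of the cyclic groups generated by the monomials $mg^i\Delta^l$, where $i\geq0$, $l\in\Z$, and $m$ is one of the following:
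\begin{enumerate}
\item[(a)] $h_1^sv^r$ with $0\leq s\leq3$, $r\geq0$ and $(s,r)\neq(0,1)$;
\item[(b)] $h_2$, $h_2^2$, $h_2^3=h_1c$, $c$, $d$, $h_1d$, $h_2d$.
\end{enumerate}
These have order $2$, except that the order is $8$ for $m=1$ and $4$ for $m=h_2$. We have $h_1^4=v^2g\Delta^{-1}$. The element $j$ acts as $v^6\Delta^{-1}$ on (a) and as zero on (b). The differential $d_3$ multiplies a monomial of kind (a) with $r$ odd by $h_1^3v^{-1}$, and vanishes on all other monomials.
\end{recollection}

It follows that in filtration $\geq3$ the $\uE_4$-page is killed by $j$, and is the direct sum of the cyclic groups on the monomials $mg^i\Delta^l$ with $m$ as in Table~\ref{tab:types}. We call $m$ the \emph{type} of the monomial. Since $g$ and $\Delta$ both have weight $24$, a type has a well-defined weight modulo $24$ and filtration modulo $4$.

\begin{table}[ht]
\centering
\caption{Types on the $2$-local $\uE_4$-page.}\label{tab:types}
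\vspace{.6em}
\begin{tabular}{@{}lccccccccccc@{}}
\toprule
Type & $1$ & $h_1$ & $h_1^2$ & $h_1^3$ & $h_2$ & $h_2^2$ & $h_2^3$ & $c$ & $d$ & $h_1d$ & $h_2d$\\
\midrule
Weight mod $24$ & 0&2&4&6&4&8&12&10&16&18&20\\
Filtration mod $4$ & 0&1&2&3&1&2&3&2&2&3&3\\
\bottomrule
\end{tabular}
\end{table}

In the three stems that matter to us, the types and their filtrations modulo $24$ are
\begin{equation}\label{eq:stems}
\begin{array}{ll}
\text{stem }0\colon& 1\ (s\equiv0),\quad c\ (s\equiv10);\\[2pt]
\text{stem }{-1}\colon& h_2\ (s\equiv5),\quad h_1^3\ (s\equiv7),\quad h_1d\ (s\equiv19);\\[2pt]
\text{stem }{-2}\colon& h_1^2\ (s\equiv6),\quad h_2^2\ (s\equiv10),\quad d\ (s\equiv18).
\end{array}
\end{equation}
We also need a few groups on the $\uE_2$-page over $R$. Put $y=h_1^3v^5\Delta^{-1}$ and $z=h_1^2g\Delta^{-1}$. Then
\begin{equation}\label{eq:low}
\begin{gathered}
\uE_2^{-1,3}=R/2\cdot y,\qquad \uE_2^{-1,5}=R/(4,j)\cdot h_2g\Delta^{-1},\qquad \uE_2^{-1,7}=R/2\cdot h_1z,\\
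\uE_2^{-2,6}=R/2\cdot z,\qquad \uE_2^{0,2}=\uE_2^{-1,9}=\uE_2^{-2,4}=\uE_2^{25,3}=0,\\
d_3(y)=jz,\qquad y^2=j^2z.
\end{gathered}
\end{equation}

\begin{recollection}[{\cite[Sections~5 and~6]{CDvN}}]\label{rec:diffs}
We have $4\nu=\tau^2\eta^3$ and $\eta\nu=0$, as well as
\[
\varepsilon\in\langle\eta,2\nu,\nu\rangle\qquad\text{and}\qquad\eta\kappa\in\langle\varepsilon,2\nu,\nu\rangle .
\]
The class $\Delta$ lifts to $\bO/\tau^4$, and $\delta_4^8(\Delta)=u\nu\kb$ with $u$ odd. There are differentials
\[
d_5(\Delta)=\pm h_2g,\quad d_7(\Delta^4)=h_1^3g\Delta^3,\quad d_9(c\Delta^6)=h_1dg^2\Delta^4,\quad d_{23}(h_1\Delta^5)=g^6.
\]
The classes $h_1\Delta$ and $\Delta^8$ are permanent cycles, and $\uE_{24}$ vanishes in filtration $\geq24$.
\end{recollection}

\subsection{The prime 3}

\begin{recollection}[{\cite[Section~7.1]{CDvN}}]\label{rec:three}
In positive filtration, the $3$-local $\uE_2$-page for $\TMF$ agrees with $\F_3[\alpha,\beta,\Delta^{\pm1}]/(\alpha^2)$ and is killed by $j$. The classes $\alpha$ and $\beta$ have bidegrees $(3,1)$ and $(10,2)$. They come from the synthetic sphere, where $\beta\in\langle\alpha,\alpha,\alpha\rangle$. We have $d_5(\Delta)=\pm\alpha\beta^2$, and $\uE_{10}$ vanishes in filtration $\geq9$.
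\end{recollection}

Here stem $-1$ is concentrated in filtrations $s\equiv5$ modulo $24$, and stem $-2$ in filtrations $s\equiv14$ modulo $24$. After inverting $6$, the $\uE_2$-page vanishes in positive filtration.

\subsection{The generic locus}

Let $U=\Spec R$ be \'etale over $V$. By \eqref{eq:gerbe}, the DSS of $\Mbar|_U$ has
\[
\uE_2=R[v^{\pm1},h_1]/(2h_1),\qquad d_3(v)=h_1^3 .
\]
The differential is $R$-linear. Both statements about $d_3$ can be checked after inverting $t$, where they follow from Recollection~\ref{rec:E2}. So $\uE_4$ vanishes in filtration $\geq3$. The class $y_0=h_1^3v^{-1}$ satisfies
\begin{equation}\label{eq:generic}
\uE_2^{-1,3}=R/2\cdot y_0,\qquad\uE_2^{-2,6}=R/2\cdot y_0^2,\qquad d_3(y_0)=y_0^2,
\end{equation}
and $y_0^2=z$ away from the cusp.

\section{Invertible modules at the prime 2}\label{sec:two}

Throughout this section, $R$ is a local ring that is supersingular at $2$.

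\begin{theorem}\label{thm:two}
Every invertible $\TMF_R$-module is a suspension of $\TMF_R$.
\end{theorem}

Fix $L$ and $e$ as in Lemma~\ref{lem:line}. We go through the DSS of $L$ one page at a time, multiplying $e$ by a power of $\Delta$ when necessary.

\subsection{Page 3}

\begin{proposition}
We have $d_3(e)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:low}, we have $d_3(e)=bye$ with $b\in R/2$, and
\[
0=d_3d_3(e)=(bj+b^2j^2)ze=bj(1+bj)ze .
\]
The element $1+bj$ is a unit and $j$ is not a zero divisor in $R/2$. So $b=0$.
\end{proof}

We lift $e$ to $\pi_{0,0}\bL/\tau^4$. This identifies $\bL/\tau^4$ with $\bO/\tau^4$. Put $x=u\nu\kb\Delta^{-1}$ in $\pi_{-1,5}\bO/\tau^4$, so that $\delta_4^8(\Delta)=x\Delta$.

\begin{lemma}\label{lem:b}
There is an element $b\in R$ such that $\delta_4^8(\Delta^ie)=(b+i)\,x\Delta^ie$ for all $i\in\Z$.
\end{lemma}

\begin{proof}
The reduction of $x$ generates $\uE_2^{-1,5}$. The kernel of the reduction map on $\pi_{-1,5}\bO/\tau^4$ is the image of $\uE_2^{-1,7}$ under $\tau^2$. By \eqref{eq:low} it is generated by $\tau^2\eta^3\kb\Delta^{-1}$, an odd multiple of $4x$. So $x$ generates $\pi_{-1,5}\bO/\tau^4$ over $R$. This gives the case $i=0$, and the Leibniz rule gives the others.
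\end{proof}

\subsection{Page 5}

Write $\bar x$ for the reduction of $x$ modulo $\tau$. Then $d_5(\bar x)=\bar x^2=h_2^2g^2\Delta^{-2}$ generates a copy of $k$ on the $\uE_5$-page. From $d_5(e)=b\bar xe$ we obtain $0=d_5d_5(e)=(b+b^2)\bar x^2e$, so the residue class of $b$ lies in $\F_2$. After replacing $e$ by $\Delta e$ if necessary, $b$ lies in the ideal $(2,j)$. The element $jx$ vanishes modulo $\tau$, so it is a multiple of $4x$. We may therefore write
\begin{equation}\label{eq:twob}
\delta_4^8(\Delta^ie)=(2b'+i)\,x\Delta^ie\qquad\text{with }b'\in R.
\end{equation}
Let $a\in k$ be the residue class of $b'$.

\begin{proposition}\label{prop:d9}
The classes $h_1e$ and $ce$ are $d_{\leq8}$-cycles, and
\[
d_9(h_1e)=a\cdot cg^2\Delta^{-2}e,\qquad d_9(ce)=a\cdot h_1dg^2\Delta^{-2}e .
\]
\end{proposition}

\begin{proof}
We have $\delta_4^8(e)=2\nu\cdot f$ with $f=ub'\kb\Delta^{-1}e$. By \eqref{eq:twob},
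\[
\delta_4^5(f)=\nu f'\qquad\text{with}\qquad f'=u^2b'(2b'-1)g^2\Delta^{-2}e.
\]
Since $\uE_2^{-1,9}=0$, Lemma~\ref{lem:stretch} applies to both brackets of Recollection~\ref{rec:diffs}. The classes $c$ and $h_1d$ are killed by $(2,j)$, so the coefficient of $f'$ acts on them as $a$.
\end{proof}

\begin{proposition}\label{prop:page5}
We have $a\in\F_2$. Hence $d_5(\Delta^ie)=0$ for some $i$.
\end{proposition}

\begin{proof}
Replacing $e$ by $\Delta^{-2}e$ replaces $a$ by $a+1$. Applying Proposition~\ref{prop:d9} to both generators gives
\[
0=d_9d_9(h_1e)=a(a+1)\cdot h_1dg^4\Delta^{-4}e\qquad\text{in }\uE_9^{-1,19}(L).
\]
This monomial generates a copy of $k$ on $\uE_4(L)=\uE_4\cdot e$. No nonzero multiple of it is hit by $d_5$ or $d_7$, because $\uE_4^{0,14}$ and $\uE_4^{0,12}$ vanish by \eqref{eq:stems}. So $a(a+1)=0$, and either $e$ or $\Delta^2e$ is a $d_5$-cycle.
\end{proof}

\subsection{Page 7}

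From now on we assume $d_5(e)=0$, so that $\uE_7(L)=\uE_7\cdot e$. Put $e_i=\Delta^{4i}e$. There is a new constant $a\in k$ such that
\begin{equation}\label{eq:d7}
d_7(e_i)=(a+i)\,h_1^3g\Delta^{-1}e_i .
\end{equation}
To constrain it, we follow the classes $m_i=h_1\Delta e_i$ to the $\uE_{23}$-page.

\begin{lemma}\label{lem:survive}
Each $m_i$ is a $d_{\leq22}$-cycle, and $d_{23}(m_i)$ is represented by a multiple of $g^6e_{i-1}$.
\end{lemma}

\begin{proof}
The target of $d_r(m_i)$ has filtration $r+1$ and weight congruent to $r+1$ modulo $24$. By Table~\ref{tab:types}, for $5\leq r\leq23$ the only possibilities are type $c$ with $r=9$ and type $1$ with $r=23$. It remains to exclude $r=9$, and by symmetry we may take $i=0$.

Lift $e$ to $\bL/\tau^6$, and lift $h_1\Delta$ to $\eta_1\in\pi_{25,1}\bO/\tau^{10}$. Since $\uE_2^{25,3}=0$, the reduction of $\eta_1$ modulo $\tau^4$ is $\eta\Delta$. By \eqref{eq:low}, the $R$-module $\pi_{-1,7}\bL/\tau^4$ is generated by $\eta^3\kb\Delta^{-1}e$. So $\delta_6^{10}(e)=b\eta^3\kb\Delta^{-1}e$ for some $b\in R$, and $\delta_6^{10}(\eta_1e)=b\eta^4\kb e$. The right-hand side is defined in $\bL/\tau^6$, so in $\pi_{*,*}\bL/\tau^6$ we have
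\[
\delta_4^{10}(\eta_1e)=\tau^2\eta^4\cdot b\kb e=4\nu\eta\cdot b\kb e=0 .
\]
Hence $m_0$ lifts to $\bL/\tau^{10}$, and $d_9(m_0)=0$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
The class $g^6m_1$ is nonzero on $\uE_{23}(L)$.
\end{lemma}

\begin{proof}
This class has bidegree $(241,25)$ and is nonzero on $\uE_4(L)$. A differential $d_r$ hitting it with $5\leq r\leq21$ has source in filtration $25-r\geq4$ and in weight congruent to $3-r$ modulo $24$. By Table~\ref{tab:types}, the source is a multiple of $dg^3\Delta^7e$ with $r=11$, or of $h_2^2g\Delta^9e$ with $r=19$. However,
\[
d_5(dg^3\Delta^7e)=h_2dg^4\Delta^6e\qquad\text{and}\qquad d_5(h_2^2g\Delta^9e)=h_2^3g^2\Delta^8e,
\]
so no nonzero multiple of either class reaches the $\uE_6$-page.
\end{proof}

\begin{proposition}\label{prop:page7}
We have $a\in\F_2$. Hence $e_0$ or $e_1$ is a $d_7$-cycle.
\end{proposition}

\begin{proof}
Suppose that $a\notin\F_2$. By Table~\ref{tab:types}, classes of type $h_1^3$ in filtration $31$ are not hit by $d_5$. So by \eqref{eq:d7}, the $d_7$-cycles in $R/(8,j)\cdot g^6e_{i-1}$ are the multiples of $2$, for every $i$. Lemma~\ref{lem:survive} then shows that $d_{23}(m_0)$ and $d_{23}(m_1)$ are represented on $\uE_4(L)$ by classes killed by $h_1$.

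The classes $h_1\Delta^5$ and $h_1\Delta^9$ both lie on $\uE_{23}$, and the second is a permanent cycle. On $\uE_{23}(L)$ we have the relation
\[
(h_1\Delta^5)\cdot m_1=h_1^2\Delta^{10}e=(h_1\Delta^9)\cdot m_0 .
\]
Apply $d_{23}$ to both sides. The terms involving $d_{23}(m_0)$ and $d_{23}(m_1)$ vanish, which leaves $g^6m_1=0$. This contradicts Lemma~\ref{lem:nonzero}.
\end{proof}

\subsection{Later pages}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may now assume that $e$ is a $d_{\leq7}$-cycle. If $e$ survives to page $r>7$, then $d_r(e)$ lies in $\uE_r^{-1,r}\cdot e$. By \eqref{eq:stems} this group vanishes unless $r=19$ or $r\geq29$. It vanishes for $r=19$ because $d_9(cg^2\Delta^{-2})=h_1dg^4\Delta^{-4}$, and for $r\geq29$ by the vanishing line. So $e$ is a permanent cycle.
\end{proof}

\section{Invertible modules at the other points}\label{sec:other}

\begin{theorem}\label{thm:local}
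For every local ring $R$, the group $\Pic(\TMF_R)$ is generated by $\Sigma\TMF_R$.
\end{theorem}

\begin{proof}
Fix $L$ and $e$ as in Lemma~\ref{lem:line}. If $6$ is invertible in $R$, then $e$ is a permanent cycle. Otherwise, either $j$ and $j-1728$ are units, or $R$ is supersingular.

Suppose that $j$ and $j-1728$ are units. By \eqref{eq:generic}, $d_3(e)=by_0e$ with $b\in R/2$, and $d_3d_3(e)=0$ gives $b+b^2=0$. As $R$ is local, $b$ is $0$ or $1$. So $e$ or $ve$ is a $d_3$-cycle, hence a permanent cycle. Either of them generates $\pi_*L$.

By Theorem~\ref{thm:two}, it remains to treat the case that $R$ is supersingular at $3$. Here $e$ lifts to $\bL/\tau^4$, and $\pi_{-1,5}\bO/\tau^4$ is a copy of $k$ generated by $x=\delta_4^8(\Delta)\Delta^{-1}=\pm\alpha\beta^2\Delta^{-1}$. So
\[
\delta_4^8(\Delta^ie)=(b+i)\,x\Delta^ie
\]
for some $b\in R$, with residue class $a\in k$. Apply Lemma~\ref{lem:stretch} to $\beta\in\langle\alpha,\alpha,\alpha\rangle$, with $f=\pm b\beta^2\Delta^{-1}e$ and $f'=\pm b(b-1)\beta^4\Delta^{-2}e$. It shows that $a(a-1)\beta^5\Delta^{-2}e$ is a permanent cycle. Applying $d_5$ to this class gives
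\[
a(a-1)(a-2)\,\alpha\beta^7\Delta^{-3}e=0 .
\]
Hence $a\in\F_3$, and some $\Delta^ie$ is a $d_5$-cycle. It is a permanent cycle, because the next possible target has filtration $29$, above the vanishing line.
\end{proof}

\section{The Picard spectral sequence}\label{sec:picss}

Put $\PP=\tau_{\geq2}\pic$, and write
\[
K(R)=\pi_0\Gamma(X_R,\PP),\qquad\Lambda(R)=\pi_{-1}\Gamma(X_R,\PP).
\]

\begin{lemma}\label{lem:K}
\leavevmode
\begin{enumerate}
\item If $R$ is a local ring, then $\Lambda(R)\to\LBr(X_R,\OO)$ is injective.
\item The map $\Lambda(\Z[j])\to\LBr(\M,\OO)$ is an isomorphism.
\item We have $K(R_2^{\mathrm{sh}})\cong\Z/8$ and $K(R_3^{\mathrm{sh}})\cong\Z/3$. Both are generated by $\Sigma^{24}\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be $\Z[j]$ or a local ring, and consider the map $\Gamma(X_R,\pic)\to\Gamma(X_R,\tau_{\leq1}\pic)$. On $\pi_1$ it is the identity of $R^\times$. On $\pi_0$ it is surjective by Lemma~\ref{lem:line}. So $\Lambda(R)$ injects into $\LBr(X_R,\OO)$, and $K(R)$ is the group of invertible modules $L$ with $\pi_*L\cong\pi_*\OO$.

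For (2), it remains to note that $\uH^1(\M,\Z/2)=0$, because $\M$ is simply connected (see \cite[Section~10.1]{Mathew}), and that $\uH^2(\M,\G_m)=0$ by \cite{AM}.

For (3), both stacks have points of characteristic $0$ with automorphism groups $\mu_4$ and $\mu_6$, so $\omega$ has order exactly $12$. By Theorem~\ref{thm:local}, $\Sigma^{24}\OO$ generates $K(R)$. Its order is the least $i>0$ for which $\Delta^i$ is a permanent cycle.
\end{proof}

\subsection{An upper bound}

The Postnikov tower of $\PP$ gives a spectral sequence $\uP_r^{n,s}\Rightarrow\pi_{n+1}\Gamma(X_R,\PP)$. We have indexed it so that $\uP_2^{n,s}=\uE_2^{n,s}$ in weight $\geq2$, and $\uP_2^{n,s}=0$ otherwise.

\begin{recollection}[{\cite[Sections~5.2 and~6.1]{MS}}]\label{rec:MS}
For $w\geq2$ there is a natural equivalence $\tau_{[w+1,2w]}\PP\simeq\Sigma\tau_{[w,2w-1]}\OO$. So a differential $d_r$ whose source has weight at least $r$ agrees with the one in the DSS; we call such a differential \emph{stable}. On $\uP_3^{-1,3}$, the differential is $x\mapsto d_3(x)+x^2$, where $d_3$ is the differential of the DSS.
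\end{recollection}

In particular, $\uP_{24}$ agrees with $\uE_{24}$ in weight $\geq46$, so there it vanishes in filtration $\geq24$. This bound does not depend on $R$. Hence the spectral sequence converges strongly, and $\Lambda$ commutes with filtered colimits in $R$.

By \eqref{eq:low}, the differential on $\uP_3^{-1,3}$ sends $by$ to $\wp(jb)z$. It is injective for $R=\Z[j]$ and for $R=R_2^{\mathrm h}$, and
\begin{equation}\label{eq:row6}
\uP_4^{-2,6}\cong\F_2[j]/\wp\quad\text{for }R=\Z[j],\qquad\quad\uP_4^{-2,6}\cong\F_2\quad\text{for }R=R_2^{\mathrm h}.
\end{equation}
Here $\F_2[j]/\wp$ denotes the cokernel of $\wp$, which has basis $1,j,j^3,j^5,\dots$. The second formula uses Hensel's lemma. The map between the two groups is $F\mapsto F(0)$. As $6$ is the lowest filtration occurring in stem $-2$, we obtain \emph{symbol} maps
\[
\sigma\colon\Lambda(\Z[j])\to\F_2[j]/\wp\qquad\text{and}\qquad\sigma\colon\Lambda(R_2^{\mathrm h})\to\F_2 .
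\]

\begin{proposition}\label{prop:upper}
The kernel of $\sigma$ on $\Lambda(R_2^{\mathrm h})$ has order dividing $8$, and $\Lambda(R_3^{\mathrm h})$ has order dividing $3$.
\end{proposition}

\begin{proof}
We start at the prime $2$. In stem $-2$ and filtration $>6$, all $d_3$-differentials are stable. By \eqref{eq:stems}, they leave one copy of $\F_2$ in each of the filtrations $10,18,30,34,42,54,\dots$. The classes $h_2^2g^8\Delta^{-7}$ and $dg^{10}\Delta^{-9}$ in filtrations $34$ and $42$ support nonzero stable $d_5$-differentials. The classes in filtration $\geq54$ are gone by $\uP_{24}$. Only three copies of $\F_2$ remain.

At the prime $3$ there is one copy of $\F_3$ in each of the filtrations $14,38,\dots$. In weight $\geq36$ we have $\uP_{10}=\uE_{10}$, so only the first copy remains.
\end{proof}

\subsection{Descent along Frobenius}

Let $\varphi$ be the Frobenius automorphism of $R_p^{\mathrm{sh}}$ over $R_p^{\mathrm h}$. It defines an action of $\Z$.

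\begin{proposition}\label{prop:frob}
For $p=2,3$, the map $\Gamma(X_{R_p^{\mathrm h}},\PP)\to\Gamma(X_{R_p^{\mathrm{sh}}},\PP)^{h\Z}$ is an isomorphism on $\pi_{-1}$. There is an exact sequence
\[
0\longrightarrow K(R_p^{\mathrm{sh}})\xrightarrow{\ \partial\ }\Lambda(R_p^{\mathrm h})\longrightarrow\Lambda(R_p^{\mathrm{sh}}).
\]
In particular, $\Lambda(R_3^{\mathrm h})\cong\Z/3$, and this group maps to zero in $\Lambda(R_3^{\mathrm{sh}})$.
\end{proposition}

\begin{proof}
The map $1-\varphi$ on $R_p^{\mathrm{sh}}$ has kernel $R_p^{\mathrm h}$. Modulo $p$ it has kernel $R_p^{\mathrm h}/p$, and it is surjective by the additive form of Hilbert's Theorem~90. So its cokernel $Q$ is a rational vector space.

Replace $\PP$ by its Postnikov layer in degree $t\geq3$. By flat base change, the cofibre of our map becomes $\Sigma^{t-1}\mathrm R\Gamma(X_{R_p^{\mathrm h}},\pi_{t-1}\OO)\otimes^{\mathrm L}_{R_p^{\mathrm h}}Q$. Higher cohomology is torsion, so this is $(t-1)$-connective. Passing to the limit, the cofibre of our map is $2$-connective, which proves the first claim.

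The exact sequence follows from the long exact sequence for $1-\varphi$. Indeed, $\varphi$ acts trivially on $K(R_p^{\mathrm{sh}})$ by Lemma~\ref{lem:K}(3). The last claim follows by comparing orders, using Proposition~\ref{prop:upper}.
\end{proof}

\subsection{From local to global}

\begin{proposition}\label{prop:global}
The group $\Lambda(\Z[j])$ is the sum of its $2$-primary and $3$-primary parts. Restriction and $\sigma$ give isomorphisms
\[
\Lambda(\Z[j])_{(3)}\cong\Lambda(R_3^{\mathrm h}),\qquad
\Lambda(\Z[j])_{(2)}\cong\{(\xi,F)\in\Lambda(R_2^{\mathrm h})\times\F_2[j]/\wp\ :\ \sigma(\xi)=F(0)\}.
\]
\end{proposition}

\begin{proof}
The first claim holds because $\Lambda(\Z[j])$ has a finite filtration whose quotients are killed by $24$. Now localise at $p$, and let $f\colon\uP_r\to\uP'_r$ be the map of spectral sequences induced by $\Z[j]\to R_p^{\mathrm h}$.

In filtration $\geq3$ and weight $\geq6$ we have $\uP_4=\uE_4$. These groups are killed by $j$ and by a power of $p$, so $f$ is an isomorphism on them. In stems $-1$ and $-2$, the remaining bidegrees are $(-1,3)$, $(-1,5)$, $(-2,4)$ and $(-2,6)$. On the fourth page, the groups in $(-1,3)$ and $(-2,4)$ vanish, and $f$ is an isomorphism in $(-1,5)$. In $(-2,6)$ both groups vanish if $p=3$, and $f$ is the surjection of \eqref{eq:row6} if $p=2$.

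Let $B_r\subseteq Z_r\subseteq\uP_4$ be the boundaries and cycles with $Z_r/B_r=\uP_r$, and define $B_r'\subseteq Z_r'$ likewise. We claim that $Z_r=f^{-1}(Z_r')$ in stems $-1$ and $-2$, and that $f(B_r)=B_r'$ in stems $-2$ and $-3$. This is clear for $r=5$. Assume it for $r$. The differential $d_r$ on stem $-1$ or $-2$ takes values in $\uP_4/B_r$, in a bidegree where $f$ is an isomorphism on $\uP_4$, and hence on $\uP_4/B_r$. So $Z_{r+1}=f^{-1}(Z'_{r+1})$. As $Z_r\to Z_r'$ is surjective, we also get $f(B_{r+1})=B'_{r+1}$.

It follows that $f$ is an isomorphism on $\uP_\infty^{-2,s}$ for $s>6$, and that $\uP_\infty^{-2,6}$ is the full preimage of $\uP_\infty'^{\,-2,6}$. This is the assertion.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $U=\Spec R$ be \'etale over $V$. Then $\pi_0$ and $\pi_{-1}$ of $\Gamma(\Mbar|_U,\PP)$ are the kernel and cokernel of $\wp$ on $R/2$. The second identification is compatible with $\sigma$.
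\end{lemma}

\begin{proof}
In stems $-1$ and $-2$, stable $d_3$-differentials remove everything outside bidegrees $(-1,3)$ and $(-2,6)$. They also remove all possible targets of longer differentials on these two groups. By \eqref{eq:generic}, the differential between the two is $by_0\mapsto\wp(b)y_0^2$, and $y_0^2=z$ away from the cusp.
\end{proof}

\section{A class of order sixteen}\label{sec:sixteen}

So far we know that $\Lambda(R_2^{\mathrm h})$ contains $\Z/8$ with index at most $2$.

\begin{theorem}\label{thm:sixteen}
The group $\Lambda(R_2^{\mathrm h})$ is cyclic of order $16$.
\end{theorem}

In this section we write $X^{\mathrm h}$ and $X^{\mathrm{sh}}$ for the stacks over $R_2^{\mathrm h}$ and $R_2^{\mathrm{sh}}$, and $\mathrm{Bock}$ for the integral Bockstein.

\subsection{Twists from the string orientation}

The $\E_\infty$-orientation $\mathrm{MString}\to\TMF$ of \cite{AHR} is a nullhomotopy of the restriction to $\tau_{\geq8}\mathrm{ko}$ of the $J$-homomorphism $\tau_{\geq2}\mathrm{ko}\to\pic(\TMF)$. As in \cite{ABG}, we obtain a map of spectra
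\[
T=\tau_{[2,4]}\mathrm{ko}\longrightarrow\pic(\TMF).
\]
It sends a generator of $\pi_4T$ to an odd multiple of $\nu\in\pi_3\TMF$. Since $T$ is $2$-connective, the constant sheaf on $T$ maps to $\PP$. A torsor over $X$ under a finite group $H$ therefore gives a map
\begin{equation}\label{eq:twist}
T^n(BH)\longrightarrow\pi_{-n}\Gamma(X,\PP).
\end{equation}

The spectrum $T$ has $\pi_2=\Z/2$, $\pi_4=\Z$ and $k$-invariant $\mathrm{Bock}\circ\mathrm{Sq}^2$. Equivalently, it is the pullback of
\[
\Sigma^2H\F_2\xrightarrow{\ \mathrm{Sq}^2\ }\Sigma^4H\F_2\longleftarrow\Sigma^4H\Z .
\]
Let $\lambda\colon T\to\Sigma^4H\Z$ be the projection, and let $\iota\colon\Sigma^4H\Z\to T$ be the $4$-connective cover.

\begin{lemma}\label{lem:double}
Multiplication by $2$ on $T$ is homotopic to $\iota\lambda$.
\end{lemma}

\begin{proof}
The composite of $2$ with $T\to\Sigma^2H\F_2$ is null, so $2=\iota\lambda'$ for some $\lambda'$. Both $\lambda$ and $\lambda'$ restrict to $2$ along $\iota$. Their difference therefore comes from $\uH^2(H\F_2;\Z)$, which is zero.
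\end{proof}

The $3$-torsion of the universal curve defines a $\GL_2(\F_3)$-torsor over $X^{\mathrm h}$. By the Weil pairing, its determinant is the unramified quadratic extension of $R_2^{\mathrm h}$. Put
\[
G=\SL_2(\F_3),\qquad H=\GL_2(\F_3)\times_{\Z/2}\Z/32,\qquad\widetilde H=\GL_2(\F_3)\times_{\Z/2}\Z,
\]
where the fibre products are formed using the determinant. The unramified extension of degree $32$ refines our torsor to an $H$-torsor. Over $X^{\mathrm{sh}}$ it reduces to a $G$-torsor $Y$, which is an affine scheme. The map $X^{\mathrm{sh}}\to BG$ is equivariant for $\varphi$ and for the action of $\Z$ on $BG$ with homotopy orbits $B\widetilde H$.

\begin{lemma}\label{lem:H4}
If $\gamma\in\uH^4(G;\Z)\cong\Z/24$ is not divisible by $2$, then the image of $\iota\gamma\in T^0(BG)$ under \eqref{eq:twist} generates $K(R_2^{\mathrm{sh}})$.
\end{lemma}

\begin{proof}
As $\pi_4\PP=0$, the map of sheaves $\Sigma^4H\Z\to\PP$ lifts to $\tau_{\geq5}\PP$. Consider its projection to $\Sigma^5\omega^2$. A map $H\Z\to\Sigma\omega^2$ is determined by its restriction to the sphere, because the cofibre of $\mathbf S\to H\Z$ is $2$-connective. In our case this restriction is the class in $\uH^1(X^{\mathrm{sh}},\omega^2)$ detecting an odd multiple of $\nu$. So the image of $\iota\gamma$ is detected in $\uP_2^{-1,5}$ by an odd multiple of $h_2\gamma$.

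The group $G$ acts freely on $S^3$, so multiplication by $\gamma$ is an isomorphism on its $2$-local Tate cohomology with any coefficients. Hence $\gamma$ generates $\uE_2^{-4,4}=\uH^4(G;\pi_0\OO(Y))$ as a module over $R_2^{\mathrm{sh}}$. This module contains $g\Delta^{-1}$. By \eqref{eq:low}, $h_2\gamma$ therefore generates $\uP_2^{-1,5}$, and so it is not divisible by $2$.

We have $\uP_4^{-1,3}=0$, since $b\mapsto\wp(jb)$ is injective, and $\uP_2^{0,2}=0$. So taking the detecting class is a homomorphism $K(R_2^{\mathrm{sh}})\to\uP_2^{-1,5}$. The image of $\iota\gamma$ is thus not divisible by $2$ in $K(R_2^{\mathrm{sh}})\cong\Z/8$.
\end{proof}

\subsection{A Steenrod square}

We use the following facts from Quillen's computation \cite{Quillen}. The mod $2$ cohomology of $\GL_2(\F_3)$ injects into the cohomology $\F_2[s,t]$ of the diagonal subgroup. It contains classes $w$, $\chi$, $\gamma$ of degrees $1$, $3$, $4$ with restrictions
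\[
w\mapsto s+t,\qquad\chi\mapsto st(s+t),\qquad\gamma\mapsto s^2t^2 .
\]
Here $w$ is the determinant. The class $\gamma$ is the reduction of an integral class, namely the second Chern class of the Brauer lift of the standard representation. The group $G$ acts freely on the unit sphere of that lift, so $\gamma$ restricts to the generator of $\uH^4(G;\F_2)$. Since $\mathrm{Sq}^2(s^2t+st^2)=s^4t+st^4$, we have
\begin{equation}\label{eq:sq}
\mathrm{Sq}^2\chi=w^2\chi+w\gamma .
\end{equation}

\begin{construction}\label{con:xi}
On $H$, the class $w$ is pulled back from $\Z/32$. So $w^2=0$, and $\mathrm{Bock}(w)$ is divisible by $16$. The integral class $\gamma$ is killed by $48$. Hence $\mathrm{Bock}(w)\gamma$ is killed by both $2$ and $3$, and \eqref{eq:sq} gives $\mathrm{Bock}(\mathrm{Sq}^2\chi)=0$. Choose a lift $\widetilde\chi\in T^1(BH)$ of $\chi$, and let $\xi\in\Lambda(R_2^{\mathrm h})$ be its image under \eqref{eq:twist}.
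\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:sixteen}]
By Lemma~\ref{lem:double}, we have $2\widetilde\chi=\iota(\lambda\widetilde\chi)$. The class $\lambda\widetilde\chi\in\uH^5(H;\Z)$ reduces modulo $2$ to $\mathrm{Sq}^2\chi=w\gamma$. Pull it back to $\widetilde H$, and let $\partial$ denote the boundary map in the Wang sequence of $BG\to B\widetilde H\to B\Z$.

As $\uH^5(G;\Z)=0$, the pullback has the form $\partial\gamma'$ with $\gamma'\in\uH^4(G;\Z)$. The map $\partial$ is injective on $\uH^4(G;\F_2)\cong\F_2$, and it sends the restriction of $\gamma$ to $w\gamma$. So $w\gamma\neq0$ on $\widetilde H$, and $\gamma'$ is not divisible by $2$.

The map \eqref{eq:twist} for $G$ comes from a $\Z$-equivariant map of spectra, so it commutes with $\partial$. By the isomorphism of Proposition~\ref{prop:frob}, the class $2\xi$ is therefore $\partial$ applied to the image of $\iota\gamma'$. That image generates $K(R_2^{\mathrm{sh}})\cong\Z/8$ by Lemma~\ref{lem:H4}, and $\partial$ is injective. So $2\xi$ has order $8$, and $\xi$ has order $16$. By Proposition~\ref{prop:upper}, it generates $\Lambda(R_2^{\mathrm h})$.
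\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

We begin with invertible modules.

\begin{proof}[Proof of Theorem~\ref{thm:pic}]
By Theorem~\ref{thm:local}, an invertible $A$-module becomes a suspension over each local ring of $\pi_0A$. Invertible modules are compact, so each such equivalence extends to a Zariski neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:nonlocal}]
Let $N\subseteq\F_2[j]/\wp$ be the subgroup with basis $j,j^3,j^5,\dots$. By Theorem~\ref{thm:sixteen} and Proposition~\ref{prop:upper}, the symbol map on $\Lambda(R_2^{\mathrm h})\cong\Z/16$ is reduction modulo $2$. Lemma~\ref{lem:K}(2) and Propositions~\ref{prop:frob} and~\ref{prop:global} now give
\begin{equation}\label{eq:answer}
\LBr(\M,\OO)\cong\Z/3\oplus\Z/16\oplus N .
\end{equation}
The first two components are the restrictions to $R_3^{\mathrm h}$ and $R_2^{\mathrm h}$. The third is $F-F(0)$, where $F$ is the symbol.

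By Lemma~\ref{lem:K}(1), and because $\Lambda$ commutes with filtered colimits, a class lies in $\LBr(\TMF)$ if and only if it vanishes in $\Lambda(R)$ for every strict henselisation $R$ of $\Z[j]$. We go through these.
\begin{itemize}
\item If $6$ is invertible in $R$, then $\Lambda(R)=0$.
\item If $j$ and $j-1728$ are units in $R$, then $\Lambda(R)=0$ by Lemma~\ref{lem:generic}, as $\wp$ is surjective on $R/2$.
\item If $R=R_3^{\mathrm{sh}}$, then every class vanishes in $\Lambda(R)$, by Proposition~\ref{prop:frob}.
\item If $R=R_2^{\mathrm{sh}}$, then by Proposition~\ref{prop:frob} a class vanishes in $\Lambda(R)$ exactly when its component in $\Z/16$ lies in the subgroup of order $8$.
\end{itemize}
So $\LBr(\TMF)$ is the subgroup $\Z/3\oplus2\Z/16\oplus N$ of \eqref{eq:answer}.

A generator of $\Z/16$ does not lie in this subgroup. It is represented by an Azumaya $\TMF$-algebra, since $\LBr(\M,\OO)\subseteq\Br(\TMF)$ by \cite{AMS}. This proves the corollary.
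\end{proof}

It remains to extend over the cusp.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Cover $\Mbar$ by $\M$ and $\Mbar|_V$. Their intersection is $\Mbar|_{V'}$, where $V'=V[t^{-1}]$. Modulo $2$, the coordinate rings of $V$ and $V'$ are $\F_2[j^{-1}]$ and $\F_2[j^{\pm1}]$. By Lemma~\ref{lem:generic}, the restriction map $\Gamma(\Mbar|_V,\PP)\to\Gamma(\Mbar|_{V'},\PP)$ is an isomorphism on $\pi_0$. On $\pi_{-1}$ it is the injection $\F_2[j^{-1}]/\wp\to\F_2[j^{\pm1}]/\wp$.

The Mayer--Vietoris sequence therefore identifies $\pi_{-1}\Gamma(\Mbar,\PP)$ with the subgroup of $\LBr(\M,\OO)$ of classes whose symbol lies in the image of this injection. The group $\F_2[j^{\pm1}]/\wp$ has a basis consisting of $1$ and the odd powers of $j$. So these are the classes with constant symbol, and they form the summand $\Z/3\oplus\Z/16$ of \eqref{eq:answer}.

This injection factors through $\LBr(\Mbar,\OO)$, so it remains to see that $\pi_{-1}\Gamma(\Mbar,\PP)\to\LBr(\Mbar,\OO)$ is surjective. The stack $\Mbar$ is regular and $\M$ is a dense open substack. Hence $\uH^1(\Mbar,\Z/2)$ and $\uH^2(\Mbar,\G_m)$ inject into the corresponding groups for $\M$; for the second group see \cite[Section~2]{AM}. Both therefore vanish.
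\end{proof}

\end{document}
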